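\documentclass[pra,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{Finite temperature lifetimes of vortex pairs in Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how a pair of vortices disappears from a harmonically trapped quasi two-dimensional condensate. We work with the stochastic point-vortex equation and take the friction $\gamma$ proportional to the temperature. For a corotating pair prepared in equilibrium with a rotating trap, we prove that one vortex leaves at an explicit time of order $1/\gamma$. At that moment its partner is within a distance of order $\gamma^{1/2}$ of the trap center, and it survives for a further time $[\ln(1/\gamma)+O(1)]/(2\gamma)$. The ratio of the two lifetimes therefore diverges at low temperature. We obtain the limiting distribution of the $O(1)$ term from the second Painlev\'e equation. For a nearly symmetric vortex dipole we prove that the ratio tends to one, whatever the friction.
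\end{abstract}

\maketitle

\section{Introduction}

Vortices in oblate Bose-Einstein condensates (BECs) can be created in small numbers and followed in time. Vortex dipoles have been produced with a moving obstacle \cite{Neely} and imaged along their orbits \cite{Freilich,Middelkamp}. Corotating clusters have been produced by rotating the trap \cite{Navarro}. At zero temperature a point-vortex model describes these motions well. In that model the symmetric corotating pair loses stability in a pitchfork bifurcation when it is far enough from the center \cite{Navarro,Murray}.

At finite temperature the thermal cloud drives a vortex out of the condensate \cite{Fedichev,Duine,Rooney}. Damped point-vortex equations have been compared with the dissipative Gross-Pitaevskii equation for dipoles \cite{Yan} and with measurements on corotating pairs \cite{Moon}. They have also been analyzed for pairs on a torus \cite{Aswathy}, and the accompanying noise has been derived from reservoir theory \cite{Mehdi}. Gautam, Roy and Mukerjee \cite{Gautam} simulated both kinds of pair with the stochastic Gross-Pitaevskii equation (SGPE). They saw one of two corotating vortices leave early while the other retreated toward the center (see also Ref.~\cite{Gautam2}). The members of a dipole decayed at nearly equal rates. They explained the contrast qualitatively, by positive and negative feedback.

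We know of no quantitative law for this contrast. Here we prove one within the stochastic point-vortex model. Let $t_1\le t_2$ be the lifetimes of the two vortices. For the corotating pair, Theorem~\ref{T1} gives the limit of $\gamma t_1$, the distribution of the survivor's distance from the center, and the distribution of $t_2-t_1$. In particular, $t_2/t_1$ diverges logarithmically as the temperature tends to zero. For the dipole, Theorem~\ref{T2} gives $t_2/t_1\to1$. Friction carries the corotating pair through the bifurcation of Ref.~\cite{Navarro}, whereas a conservation law protects the symmetry of the dipole.

Slow passage through a Hamiltonian pitchfork is known to lead to the second Painlev\'e equation \cite{Haberman,Maree}. Its connection formula \cite{Its,DLMF} has been averaged over initial ensembles for externally swept systems \cite{Itin,Tyagi}. We borrow this idea, and the method of perturbed test functions \cite{PSV}. In our problem the swept parameter is itself a noisy dynamical variable, and the motion has to be controlled up to the singular edge of the condensate.

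Section~\ref{II} introduces the model. Section~\ref{III} treats a single vortex, Sec.~\ref{IV} treats the two kinds of pair, and Sec.~\ref{V} concludes.

\section{Stochastic point-vortex equation for the BEC}
\label{II}

We measure lengths in units of the Thomas-Fermi radius $R$, and times in units of the inverse precession frequency $\omega_{\rm pr}^{-1}$ at the trap center. The vortices have complex positions $z_k$ and charges $S_k=\pm1$. With $u_k=1-|z_k|^2$ and $d=|z_1-z_2|$, the energy and the forces are \cite{Middelkamp,Navarro}
\begin{equation}
E=\tfrac12\ln(u_1u_2)-cS_1S_2\ln d,\qquad
F_k=-\nabla_kE=\frac{z_k}{u_k}+cS_1S_2\frac{z_k-z_j}{d^2}\quad(j\ne k).
\end{equation}
The coupling is $c\approx0.1$ in the experiment of Ref.~\cite{Navarro}. Adding friction \cite{Yan,Moon} and noise \cite{Mehdi} gives
\begin{equation}
dz_k=(\gamma+iS_k)F_k\,dt+\sqrt{2\gamma\theta}\,dW_k .
\label{sde}
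\end{equation}
The $W_k$ are independent standard planar Brownian motions. The reduced temperature is $\theta=k_BT/(2\pi\hbar\rho_0\omega_{\rm pr}R^2)$, where $\rho_0$ is the central density. In the slow time $\tau=\gamma t$ the generator is
\begin{equation}
\cL=\gamma^{-1}\sum_k(iS_kF_k)\cdot\nabla_k+F\cdot\nabla+\theta\Delta .
\label{gen}
\end{equation}
Its first term is the Hamiltonian flow. We note that $\Delta E=-2/u_1^2-2/u_2^2<0$.

Let $t_1$ be the first time at which $u_1u_2d=0$. If exactly one vortex has reached the edge, the other continues without the interaction term and reaches the edge at time $t_2$. Otherwise we set $t_2=t_1$. We write $\tau_k=\gamma t_k$.

The damping used in Ref.~\cite{Gautam} is proportional to $T$, and so is $\theta$. The low temperature limit is therefore
\begin{equation}
\gamma\to0,\qquad \theta=\lambda\gamma,\qquad \lambda>0\ \text{fixed}.
\label{lim}
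\end{equation}
For $1.3\times10^5$ atoms at $30$~nK in the trap of Ref.~\cite{Gautam}, Thomas-Fermi estimates with an unscreened interaction give $c\approx0.18$ and $\theta\approx1.4\times10^{-3}$. The damping there is of the same order as $\theta$.

Below, $\Rightarrow$ denotes convergence in law, and $\Xi,\Xi'$ are circular complex Gaussian variables with $\EE|\Xi|^2=\EE|\Xi'|^2=1$. Constants $C$ do not depend on $\gamma$.

\section{Decay of a single vortex}
\label{III}

The trap center is an unstable equilibrium, and escape from such a point takes a logarithmic time \cite{Bakhtin}. We need the following version, which allows for the fast precession.

\begin{lemma}
\label{L1}
Let a single vortex start at $z=\gamma^{1/2}y$ and reach the edge at slow time $\tau_e$. In the limit (\ref{lim}), uniformly for bounded $y$,
\begin{equation}
2\tau_e-\ln(1/\gamma)\ \Rightarrow\ -1-\ln\big|y+\sqrt{2\lambda}\,\Xi'\big|^2 .
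\end{equation}
\end{lemma}

\begin{proof}
Multiplying $z$ by $\exp[-i\int d\tau/(\gamma u)]$ removes the precession and turns the noise into another Brownian motion $W$. For $v=ze^{-|z|^2/2}$, It\^o's formula gives
\[
dv=[v+O(\theta|v|)]\,d\tau+\sqrt{2\theta}\,[1+O(|v|^2)]\,dW .
\]
Put $U=\gamma^{-1/2}e^{-\tau}v$ and stop at $\min\{\tau_e,\ln(1/\gamma)\}$. By Gronwall's inequality $\EE|U|^2\le C$. Before the stopping time, $|v|^4\le|v|^2=\gamma e^{2\tau}|U|^2$. Hence the drift of $U$ has total mean size $O(\gamma\ln(1/\gamma))$, and the $O(|v|^2)$ part of its noise has variance of the same order. Uniformly in time and in probability,
\[
U=y+\sqrt{2\lambda}\int_0^\tau e^{-\tau'}dW+o(1).
\]
The integral over $[0,\infty)$ has the law of $\Xi'$. The edge is reached when $\gamma^{1/2}e^\tau|U|=e^{-1/2}$. Since $U$ is bounded in probability, $\tau_e\to\infty$. Since $y+\sqrt{2\lambda}\,\Xi'$ has a bounded density, $\tau_e<\ln(1/\gamma)$ with probability tending to one. Taking logarithms gives the claim.
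\end{proof}

We also need a bound near the edge. For one vortex, $\cL(-\ln|z|)=-1/u\le-1$. Hence, for all $\gamma$ and $\theta$,
\begin{equation}
\EE\tau_e\le-\tfrac12\ln(1-u),\qquad \EE\min\{1,\tau_e\}\le2u ,
\label{edge}
\end{equation}
where $u$ is evaluated at the starting point.

\section{Decay of a vortex pair}
\label{IV}

\subsection{Decay of two corotating vortices}

Let $S_1=S_2=1$ and $0<c<3$. The Hamiltonian flow conserves $L=|z_1|^2+|z_2|^2\le2$, and
\begin{equation}
\cL L=2\left(\frac{|z_1|^2}{u_1}+\frac{|z_2|^2}{u_2}+c\right)+8\theta\ge2c .
\label{LL}
\end{equation}
Thus $\tau_1$ and $\int_0^{\tau_1}(1/u_1+1/u_2)\,d\tau$ are finite. Since $\cL E\le0$, the vortices do not collide in the interior. The quantities $L$ and $z_1+z_2$ have integrable drifts, so they and $d$ converge at $\tau_1$. If $d\to0$, both positions converge with their sum. Otherwise all drifts are integrable and the positions again converge. We define the survivor's radius as $r_*=\min_k|z_k(\tau_1)|$.

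\subsubsection{Rigidly rotating pairs}

Modulo rotations, we use the coordinates $L$ and
\[
q+ip=(z_1+z_2)(\bar z_1-\bar z_2)/(\sqrt2\,d).
\]
The volume element is $\pi\,dL\,dq\,dp$, and the Hamiltonian flow is $\dot q=E_p$, $\dot p=-E_q$, with
\begin{equation}
2E=\ln\!\big[(1-L/2)^2-q^2(L-q^2-p^2)\big]-c\ln\!\big[2(L-q^2-p^2)\big].
\label{Ered}
\end{equation}
We follow a local minimum $E_*(L)$ of $E$ at fixed $L$, and call it \emph{the branch}. On it $F=\Omega z$, where $\Omega=-2E_*'$ is the rotation frequency of the pair. Small oscillations about it have frequency $\omega=(E_{qq}E_{pp})^{1/2}$. The two parts of the branch were identified in Ref.~\cite{Navarro}.

For $L<L_c=2\sqrt c/(2+\sqrt c)$ the minimum is the symmetric pair $q=p=0$, with
\begin{equation}
\Omega=\frac2{2-L}+\frac cL,\qquad E_{pp}=\frac cL,\qquad E_{qq}=\frac cL-\frac{4L}{(2-L)^2}.
\label{sym}
\end{equation}
For $L>L_c$ there are two minima, exchanged by relabeling the vortices. They have $p=0$ and $q^2=L/2-m$, where $m=|z_1z_2|$. On $p=0$ we have $2E=\ln(1-L+m^2)-c\ln(L+2m)$. Stationarity in $m$ gives $m(L+2m)=c(1-L+m^2)$, and hence
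\begin{equation}
L=\frac{c-(2-c)m^2}{m+c},\quad \Omega=\frac{m+c}{m(1+m)},\quad
E_{pp}=\frac c{2m},\quad E_{qq}=\frac{2c(L-2m)(L+4m-2cm)}{m(L+2m)^2}.
\label{asym}
\end{equation}
For $0<m<L_c/2$ we have $L>2m$, so that $L+4m-2cm>2(3-c)m>0$. The minimum is therefore nondegenerate, and $dL/dm=-(L+4m-2cm)/(m+c)<0$. As $L$ increases from $L_c$ to $1$, $m$ decreases from $L_c/2$ to $0$. The branch thus ends with one vortex at the edge and the other exactly at the center.

Near the bifurcation, Eq.~(\ref{Ered}) gives
\begin{equation}
E-E(L,0,0)=\tfrac12a_1p^2-\tfrac12a_2(L-L_c)q^2+\tfrac14a_3q^4+\cdots,
\label{nf}
\end{equation}
with $a_1=c/L_c$, $a_2=c(2+\sqrt c)/L_c^2$ and $a_3=c(3-c)/L_c^2$. If $q$ has weight $1$, and $p$ and $L-L_c$ have weight $2$, the omitted terms have weight at least $6$.

On the branch we define the explicit functions
\begin{equation}
V=2L\Omega,\qquad \kappa=\frac2{u_1^2}+\frac2{u_2^2}-\frac{dV}{dL},\qquad b=\frac{2(2\Omega-\kappa)}{\omega}.
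\label{coef}
\end{equation}
Here $V=F\cdot\nabla L$ is the drift of $L$. The coefficients $\kappa$ and $b$ will describe how friction and noise change the area enclosed by small oscillations. We also set
\begin{equation}
G(L,L')=\exp\int_L^{L'}\frac{\kappa}{V}\,dl,\qquad
n(L,L')=\lambda\int_L^{L'}G(l,L')\,\frac{b(l)}{V(l)}\,dl .
\end{equation}
These integrals converge at $L_c$ and at $1$, as the proof of Lemma~\ref{L2} shows.

\subsubsection{The lifetimes}

In Ref.~\cite{Gautam} the pair is prepared at finite temperature in a rotating trap, and the rotation is then switched off. We model this as follows. Fix $L_0\in(0,L_c)$. Since $E_*''=-\Omega'/2>0$ there, the rotating-frame energy $E+\Omega(L_0)L/2$ has a nondegenerate local minimum at the symmetric pair with $L=L_0$. The initial density $P_0$ is proportional to
\[
\exp\{-[E+\Omega(L_0)L/2]/\theta\}
\]
on a small fixed neighborhood of this minimum, and vanishes elsewhere. This covers every rotation frequency above $\Omega(L_c)=(1+\sqrt c)(2+\sqrt c)/2$. Define
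\begin{equation}
\eta=\frac{8(1+\sqrt c)}{3-c},\qquad
\tau_*=\int_{L_0}^1\frac{dL}{V},\qquad
N(L)=\frac{2\lambda\,G(L_0,L)}{\omega(L_0)}+n(L_0,L).
\label{const}
\end{equation}

\begin{theorem}
\label{T1}
Let $X$ be exponential with mean $\bar X=\pi N(L_c)/\eta$, let $\phi$ be uniform on the circle, and let $X,\phi,\Xi,\Xi'$ be independent. Put
\begin{equation}
Y=\ln\frac{e^X}{2\sqrt{e^X-1}\,|\sin\phi|},\qquad
Z=\sqrt{G(L_c,1)\,\eta Y/\pi}+\sqrt{n(L_c,1)}\;\Xi .
\label{YZ}
\end{equation}
Start the corotating pair from $P_0$. In the limit (\ref{lim}), jointly,
\begin{gather}
\gamma t_1\Rightarrow\tau_*,\qquad r_*^2/\gamma\Rightarrow|Z|^2,
\label{r1}\\
2\gamma(t_2-t_1)-\ln(1/\gamma)\ \Rightarrow\ -1-\ln\big|Z+\sqrt{2\lambda}\,\Xi'\big|^2 .
\label{r2}
\end{gather}
In particular, $t_2/[t_1\ln(1/\gamma)]\to1/(2\tau_*)$ in probability.
\end{theorem}

The proof has three stages: the approach to $L_c$, the passage through it, and the motion to the edge. One lemma controls the first and the last.

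\subsubsection{Motion along the branch}

The function $K=e^{2E}$ is smooth across the edge. Near the end of the branch, take the frame in which $z_1>0$. At fixed $L$ we then have
\begin{equation}
dq\,dp=d^2z_2,\qquad K=(1-L+|z_2|^2)\,[1+O(|z_2|)] .
\label{end}
\end{equation}
So $K$ has a nondegenerate minimum at $L=1$, and the branch continues as a branch of minima of $K$ up to $L=1+\delta$, for small $\delta$. Let $K_*(L)$ be the value of $K$ on it. The field $KF=-\nabla K/2$ is smooth. Its product with $\nabla L$ equals $K_*V$ on the branch, and equals $2$ at $L=1$. For fixed $\beta>0$, the operator
\begin{equation}
\Lambda=\frac{K}{K_*V}\,(\cL-\beta)
\end{equation}
therefore has smooth coefficients across the edge. We compare it with
\begin{equation}
\cA=\partial_L+\frac1V\left(\frac\kappa2\,y\cdot\partial_y+\frac{\lambda b}4\Delta_y-\beta\right),
\qquad y\in\mathbb C .
\end{equation}
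Put $s=|L-L_c|$ and $\nu=\gamma s^{-3/2}$. Stars on operators denote adjoints with respect to $dL\,d^2y$.

\begin{lemma}
\label{L2}
On each of the intervals $L_0-\delta\le L<L_c$ and $L_c<L\le1+\delta$ there is a tube around the branch, with a transverse coordinate $y$ satisfying $dq\,dp=\gamma\,d^2y$, that has the following property. Let $f=f_0(L)e^{-|y|^2/w_0(L)}$. Suppose that $w_0$ is bounded below by a positive constant, and that $f_0$, $w_0$ and their first two derivatives with respect to $s\partial_L$ are bounded. Then there is a function $\tilde f$, supported in the tube and vanishing where $f_0$ does, such that for small $\nu$
\begin{equation}
|\tilde f-f|+s\,|\Lambda\tilde f-\cA f|\le C\nu^{1/2}e^{-|y|^2/C}
\label{est}
\end{equation}
in the tube. The same holds, with a different $\tilde f$, for $\Lambda^*$ and $\cA^*$. The constant depends on $f$ only through the stated bounds.
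\end{lemma}

\begin{proof}
Put $\epsilon=s^{1/2}$, $q=\epsilon\hat q$ and $p=\epsilon^2\hat p$. By Eq.~(\ref{nf}),
\[
\hat K=[K(L,q,p)-K(L,0,0)]/\epsilon^4
\]
is smooth in $(\hat q,\hat p,\epsilon)$ up to $\epsilon=0$. The branch is a nondegenerate minimum of $\hat K$ on the whole closed interval. The Birkhoff normal form \cite{Arnold} gives an area-preserving complex coordinate $\zeta(\hat q,\hat p,\epsilon)$, smooth in all variables, in which
\[
\hat K=k_0+k_1|\zeta|^2+k_2|\zeta|^4+O(|\zeta|^5),\qquad k_1>0 .
\]
The tube is $|\zeta|<r_0$, with $r_0$ small and fixed.

The vector fields $s\partial_L$, $s\partial_q$ and $s\partial_p$ are combinations of $\partial_\zeta$ and $\epsilon\partial_\epsilon$ with smooth coefficients. Hence $s\Lambda$ is a sum of three parts. The first is $\nu^{-1}$ times the Hamiltonian vector field of $\hat K/(2K_*V)$. The second comes from the friction and $\beta$, and is a smooth first-order operator in $\partial_\zeta$ and $\epsilon\partial_\epsilon$. The third is $\theta/s=\lambda\nu\epsilon$ times a smooth second-order operator of the same type.

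Set $\zeta=\nu^{1/2}y$, so that $dq\,dp=\gamma\,d^2y$, and let $\varphi=\arg y$. Taylor expansion in $\zeta$ gives
\begin{equation}
s\Lambda=(\nu^{-1}\omega_0+\omega_1|y|^2)\,\partial_\varphi+\nu^{-1/2}\mathsf a\cdot\partial_y
+s\partial_L+(\mathsf My)\cdot\partial_y+\lambda\epsilon\,\mathsf D\!:\!\partial_y^2-\frac{\beta s}V+\mathcal R .
\label{exp}
\end{equation}
The scalars $\omega_0\ne0$ and $\omega_1$, the vector $\mathsf a$, and the matrices $\mathsf M$ and $\mathsf D$ are smooth functions of $\epsilon$. The remainder $\mathcal R$ has order two in $\partial_y$ and $s\partial_L$. Its coefficients and their derivatives are bounded by $C\nu^{1/2}$ times a power of $1+|y|$.

We next compute two traces on the branch. The friction field in $\Lambda$ is $KF/(K_*V)$, and its $L$ component equals $1$ on the branch. Since the coordinates preserve volume up to a constant, $\operatorname{tr}\mathsf M/s$ is its divergence. The gradient of $K/K_*$ vanishes on the branch for $L<1$, so
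\[
\frac{\operatorname{tr}\mathsf M}{s}=\frac{\operatorname{div}F}{V}+F\cdot\nabla\frac1V=\frac\kappa V .
\]
Also $E-E_*(L)=\tfrac12\omega\gamma|y|^2$ to second order, and $\Delta L=8$, $|\nabla L|^2=4L$. Therefore
\[
\Delta(E-E_*)=\Delta E+4\Omega+2L\Omega'=2\Omega-\kappa,\qquad
\frac{2\epsilon\operatorname{tr}\mathsf D}{s}=\frac{\Delta(\gamma|y|^2)}{V}=\frac bV .
\]
These identities continue $\kappa/V$ and $b/V$ smoothly through $L=1$. Near $L_c$, Eqs.~(\ref{sym}) and (\ref{asym}) show that $\kappa$ is bounded, and the last identity gives $b=O(s^{-1/2})$. Thus $G$ and $n$ are finite and are smooth functions of $\epsilon$ on each interval.

Translate $y$ by $\nu^{1/2}\mathsf a/(i\omega_0)$. This absorbs the term containing $\mathsf a$ into the rotation, and otherwise changes only $\mathcal R$. The translated $y$ is our final coordinate.

For radial $f$, Eq.~(\ref{exp}) now reads $s\Lambda f=s\cA f+f_2+\mathcal Rf$. The term $f_2$ comes from the traceless parts of $\mathsf M$ and $\mathsf D$, and is a second harmonic in $\varphi$. Let $f_1$ be the second harmonic that solves $\omega_0\partial_\varphi f_1=-f_2$. Then $f+\nu f_1$ satisfies Eq.~(\ref{est}).

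Finally, multiply by a cutoff in $|\zeta|$ that equals $1$ for $|\zeta|\le r_0/2$. The new errors occur where $|y|^2\ge1/(C\nu)$, so the Gaussian factor absorbs them. Taking the adjoint reverses the rotation and preserves the class of remainders. The same construction therefore applies to $\Lambda^*$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{T1}}

Fix $\beta,\sigma>0$ and let
\[
h(z)=\EE_z\exp(-\beta\tau_1-\sigma r_*^2/\gamma).
\]
This function is rotation invariant and lies between $0$ and $1$. By the Markov property and elliptic regularity, it solves $\Lambda h=0$ in the interior. We compute the limit of $\int hP_0$.

Near the bifurcation we use variables $(x,w,w')$ defined by
\begin{equation}
L-L_c=\gamma V_ct_c\,x,\qquad q=q_cw,\qquad p=\frac{q_cw'}{a_1t_c}.
\end{equation}
Here $V_c=V(L_c)=2(\sqrt c+c)$, $t_c=(a_1a_2V_c\gamma)^{-1/3}$ and $q_c^2=2/(a_1a_3t_c^2)$. Then $\nu$ is a constant multiple of $|x|^{-3/2}$, and
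\begin{equation}
dq\,dp=\frac{2a_2V_c}{a_1a_3}\,\gamma\,dw\,dw'=\gamma\eta\,dw\,dw' .
\label{area}
\end{equation}
We match at $x\approx-A$ and at $x=B$. The limits are taken in the order $\gamma\to0$, $B\to\infty$, $A\to\infty$.

\emph{Step 1: approach to the bifurcation.} Write $\tau(L)=\int_{L_0}^LdL/V$. Since $VN'=\kappa N+\lambda b$, the function
\[
g=\frac{e^{-\beta\tau(L)}}{\pi N(L)}\,e^{-|y|^2/N(L)}
\]
solves $\cA^*g=0$.

Let $\psi_0'(L)$ be the Gaussian density with mean $L_0$ and variance $\theta/E_*''(L_0)$, smoothly truncated to $|L-L_0|<\delta$ and normalized. Its primitive $\psi_0$ rises from $0$ to $1$. Since $N(L_0)=2\lambda/\omega(L_0)$, Laplace's method gives $\|P_0-\psi_0'g\|_1\to0$, with densities taken with respect to $dL\,d^2y$.

Let $\psi_A$ be a fixed smooth monotone function of $|x|/A$ that equals $1$ for $x\le-2A$ and $0$ for $x\ge-A$. Apply the adjoint form of Lemma~\ref{L2} to $\psi_Ag$, and call the result $\tilde g$. Then
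\[
\Lambda^*(\psi_0\tilde g)=-\psi_0'g+|\psi_A'|\,g+R_1,\qquad \|R_1\|_1\le CA^{-3/4}+C\gamma^{1/2}.
\]
The first error is the integral of $C\nu^{1/2}/s$ over $x\le-A$. The second comes from the remaining derivatives of $\psi_0$. For these we use $\|\psi_0'\|_1=1$, $\|\psi_0''\|_1=O(\gamma^{-1/2})$, and the fact that the coefficient of $\partial_L^2$ in $\Lambda$ is $O(\gamma)$.

The function $\psi_0\tilde g$ has compact support in the interior. Integrating against $h$ gives
\begin{equation}
\int hP_0=\int h\,|\psi_A'|\,g+O(A^{-3/4})+o(1).
\label{step1}
\end{equation}
We may thus restart the process in $-2A\le x\le-A$, with the weight $e^{-\beta\tau(L_c)}$.

As $\gamma\to0$, the restarting density converges in $L^1$ in the variables $(x,w,w')$. To describe the limit, put $\xi=-x$ and
\[
\xi^{1/4}w=\sqrt I\sin\vartheta,\qquad -\xi^{-1/4}w'=\sqrt I\cos\vartheta .
\]
By Eq.~(\ref{area}) and the construction of $y$, we have $|y|^2=\eta I+O(A^{-3/4})$ for bounded $I$. Both coordinate systems preserve area up to a constant. Hence, up to an $L^1$ error that vanishes as $A\to\infty$, the variables $x,I,\vartheta$ are independent, $\vartheta$ is uniform, and $I$ is exponential with mean $N(L_c)/\eta$.

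\emph{Step 2: passage through the bifurcation.} By Eq.~(\ref{nf}), the coefficients of $\gamma t_c\cL$ converge locally uniformly to those of
\[
\partial_x+w'\partial_w+(xw-2w^3)\,\partial_{w'} .
\]
Indeed, the diffusion terms are $O(\gamma^{1/3})$. So are the $w$ and $w'$ components of the friction, because the $q$ and $p$ components of $F$ vanish at $q=p=0$. By Gronwall's inequality, the process up to $x=B$ converges in probability to a solution of the second Painlev\'e equation
\begin{equation}
w''=xw-2w^3 .
\label{PII}
\end{equation}
Its real solutions exist for all $x$. The passage takes a slow time $O(\gamma^{2/3})$, which is negligible.

We use the theorem of Its and Kapaev \cite{Its}, as stated in Ref.~\cite{DLMF}. Every nonzero real solution of Eq.~(\ref{PII}) satisfies
\[
w=\alpha|x|^{-1/4}\sin\!\left(\tfrac23|x|^{3/2}+\tfrac34\alpha^2\ln|x|-\chi\right)+o(|x|^{-1/4}),\qquad x\to-\infty .
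\]
Put $\phi=\chi+\tfrac32\alpha^2\ln2-\tfrac\pi4-\arg\Gamma(i\alpha^2/2)$. If $\sin\phi\ne0$, then as $x\to+\infty$
\[
\pm w=\sqrt{x/2}+\rho\,(2x)^{-1/4}\cos\!\left(\tfrac{2\sqrt2}3x^{3/2}-\tfrac32\rho^2\ln x+\text{const}\right)+o(x^{-1/4}),
\]
where
\begin{equation}
\pi\rho^2=\ln\frac{e^{\pi\alpha^2}}{2\sqrt{e^{\pi\alpha^2}-1}\,|\sin\phi|}.
\label{IK}
\end{equation}
By Eq.~(\ref{PII}), the last remainder has second derivative $o(x^{3/4})$, so by interpolation its first derivative is $o(x^{1/4})$. The expansion may therefore be differentiated. With Eq.~(\ref{area}), it shows that the point at $x=B$ lies in one of the two tubes for large $B$, and that $|y|^2\to\eta\rho^2$ as $B\to\infty$.

It remains to find the law of $(\alpha,\phi)$. For $x<0$, Eq.~(\ref{PII}) reads
\[
\frac{dI}{d\xi}=-\frac{I\cos2\vartheta+8I^2\sin^3\vartheta\cos\vartheta}{2\xi},\qquad
\frac{d\vartheta}{d\xi}=\xi^{1/2}+\frac{\sin2\vartheta+8I\sin^4\vartheta}{4\xi}.
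\]
Integrating the oscillating terms by parts once gives, uniformly for bounded $I$,
\[
\alpha^2=I+O(\xi^{-3/2}),\qquad
\chi=\tfrac23\xi^{3/2}+\tfrac34I\ln\xi-\vartheta+O(\xi^{-3/2}\ln\xi).
\]
A shift of $\vartheta$ that depends only on $I$ and $\xi$ preserves its uniform conditional law. Step 1 therefore gives $(\pi\alpha^2,\phi)\Rightarrow(X,\phi)$ as $A\to\infty$, with the law stated in the theorem. The closed set $\sin\phi=0$ is null for this law, so its probability tends to zero. By Eq.~(\ref{IK}), $\pi\rho^2\Rightarrow Y$.

\emph{Step 3: motion to the edge.} The solution of $\cA f=0$ with $f=e^{-\sigma|y|^2}$ at $L=1$ is
\begin{equation}
f(y,L)=\frac{e^{-\beta[\tau_*-\tau(L)]}}{1+\sigma n(L,1)}\exp\!\left[-\frac{\sigma G(L,1)|y|^2}{1+\sigma n(L,1)}\right].
\label{f}
\end{equation}
For small $\delta$ it satisfies the hypotheses of Lemma~\ref{L2}. Take $\tilde f$ in both tubes and extend it by zero. At $L=1+\delta$ the branch has $u_1=-\delta+O(\delta^2)$. So for small $r_0$ the far ends of the tubes lie outside the physical region, and the extension is smooth there.

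In the region $x\ge B/2$ we have $\theta/s=O(\gamma^{1/3})$. By Eq.~(\ref{LL}), for small $\gamma$,
\[
\cL\nu^{1/2}=-\frac{3\nu^{1/2}}{4s}\left(\cL L-\frac{7\theta L}{s}\right)\le-\frac{\nu^{1/2}}{2s}\,\cL L .
\]
In the physical part of the tubes, $K\cL L/(K_*V)\ge1/2$ when $r_0$ is small. Equation~(\ref{est}) then gives
\begin{equation}
|(\cL-\beta)\tilde f|\le-C\,\cL\nu^{1/2}
\label{barrier}
\end{equation}
throughout the physical region with $x\ge B/2$.

Start at $x=B$, and stop at $\tau_1$ or on returning to $x=B/2$. By It\^o's formula and Eq.~(\ref{barrier}), the mean of $e^{-\beta\tau}\tilde f$ changes by at most $C\nu^{1/2}=O(B^{-3/4})$. By Eq.~(\ref{LL}), $e^{-cL/(4\theta)}$ is a supermartingale. The probability of a return is therefore at most $\exp(-B\gamma^{-1/3}/C)$, which tends to zero.

At the edge, $L=1+r_*^2$. Inside a tube, Eq.~(\ref{end}) gives $\gamma^{1/2}|y|=r_*+O(r_*^2+\gamma)$. Outside the tubes, $r_*$ is bounded below. Hence $\tilde f=e^{-\sigma r_*^2/\gamma}+o(1)$ uniformly at the edge. We conclude that
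\begin{equation}
h=\tilde f+O(B^{-3/4})+o(1)\qquad\text{uniformly on }x=B .
\label{step3}
\end{equation}

\emph{Step 4: conclusion.} Combine Eq.~(\ref{step1}), Step 2 and Eq.~(\ref{step3}) by the strong Markov property. Taking the three limits gives
\[
\lim_{\gamma\to0}\int hP_0=e^{-\beta\tau(L_c)}\,\EE f\big(\sqrt{\eta Y/\pi},L_c\big)=e^{-\beta\tau_*}\,\EE e^{-\sigma|Z|^2}.
\]
The last equality is a Gaussian integral over $\Xi$. This holds for all $\beta,\sigma>0$, which proves Eq.~(\ref{r1}). The strong Markov property at $\tau_1$ and Lemma~\ref{L1} give Eq.~(\ref{r2}). Only $|Z|$ matters here, because $\Xi'$ is circular. \hfill$\square$

\medskip
The limit law has simple consequences. Since $\EE\ln|2\sin\phi|=0$, expanding $\ln(1-e^{-X})$ gives
\begin{equation}
\EE|Z|^2=n(L_c,1)+\frac{\eta\,G(L_c,1)}{2\pi}\left[\bar X+\sum_{k\ge1}\frac1{k(1+k\bar X)}\right].
\end{equation}
The term $\bar X$ is the thermal oscillation, whose area is halved when the well splits. The sum is the excitation produced by the passage itself. As $\lambda\to\infty$, $Y/X\to1/2$ in probability. The right side of Eq.~(\ref{r2}), after centering, then tends to a Gumbel law.

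\subsection{Decay of a vortex dipole}

Now let $S_1=-S_2=1$, with any $c>0$. Then $K=e^{2E}=u_1u_2d^{2c}$. The asymmetry $D=|z_1|^2-|z_2|^2$ is conserved by the Hamiltonian flow, and direct calculation gives
\begin{equation}
\cL D=2D\left(\frac1{u_1u_2}-\frac c{d^2}\right).
\label{LD}
\end{equation}
The second term is a negative feedback due to the attraction, as proposed in Ref.~\cite{Gautam}. It wins only when $d^2<cu_1u_2$. At the stationary dipole, for example, the growth rate of $D$ is $(1+c)(2+c)/2>0$. The decisive fact is that Eq.~(\ref{LD}) contains no term of order $1/\gamma$.

If $F=0$, then $z_1/u_1=-z_2/u_2$. This forces $z_2=-z_1$ and $|z_1|^2=c/(2+c)$. The stationary dipole is thus the only critical point up to rotation, and $K$ attains its maximum $K_{\max}$ there.

\begin{theorem}
\label{T2}
Let $0<k<K_{\max}$. There are positive constants $C,\ell_0,\theta_0$, depending only on $c$ and $k$, with the following property. For every $\gamma>0$, every $0<\theta\le\theta_0$, and every initial position with $K\le k$ and asymmetry $D_0$,
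\begin{equation}
\EE\min\{1,\gamma(t_2-t_1)\}\le C(D_0^2+\theta)^{\ell_0}.
\end{equation}
If $D_0\to0$ and $\theta\to0$ with the initial $K$ bounded below, then $t_2/t_1\to1$ in probability, uniformly in $\gamma$.
\end{theorem}

\begin{proof}
Let $M=\max\{1/u_1,1/u_2,1/d\}\ge1$. We first show that $M\le C(1+|F|)$. Suppose $u_1\le u_2$. If $u_1\ge1/2$, then $1/u_1\le2$. Otherwise $|z_1|>0.7$, and there are two cases. For $d\ge1/2$ we have $|F_1|\ge0.7/u_1-2c$. For $d<1/2$ we have $z_1\cdot z_2>0$, so $|F_1+F_2|\ge0.7/u_1$. Finally, $c/d\le|F_1|+1/u_1$.

Fix $k'\in(k,K_{\max})$. Since $F\ne0$ on $\{K\le k'\}$, compactness gives an $a>0$ with $|F|\ge aM$ there. Let $\tau'$ be the smaller of $\tau_1$ and the first time at which $K=k'$.

Because $\Delta E<0$, we have for $0<\ell\le1/(4\theta)$
\begin{equation}
\cL K^\ell=K^\ell\left[-2\ell(1-2\ell\theta)|F|^2+2\ell\theta\Delta E\right]\le-\ell K^\ell|F|^2 .
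\label{Kl}
\end{equation}
We use three values of $\ell$.

First take $\ell=1/(4\theta)$. The probability that $\tau'<\tau_1$ is at most $(k/k')^{1/(4\theta)}\le C\theta$.

Next take $\ell_1=1/(2+2c)$. Then $K^{\ell_1}\ge1/M$, so $\cL K^{\ell_1}\le-\ell_1a^2M$ before $\tau'$. For any stopping time $\tau''\le\tau'$,
\begin{equation}
\EE\int_{\tau''}^{\tau'}M\,d\tau\le C\,\EE\big[K(\tau'')^{\ell_1};\ \tau''<\tau'\big].
\label{intM}
\end{equation}
In particular $\EE\tau'\le C$, and the positions converge at $\tau'$.

Last, take $\ell_2=32/a^2$ and put $\Psi=(D^2+\theta)K^{\ell_2}$. Equations~(\ref{LD}) and (\ref{Kl}), together with $|\nabla D|^2\le8$, give
\[
\cL\Psi\le\Psi\left[16M^2+12\ell_2\sqrt\theta\,|F|-\ell_2|F|^2\right].
\]
This is nonpositive before $\tau'$ when $\sqrt\theta\le a/24$.

Let $0<\varepsilon\le1$, and let $\tau''$ be the smaller of $\tau'$ and the first time at which $K\le\varepsilon$. Since $\Psi$ is a supermartingale,
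\[
\EE D(\tau'')^2\le C(D_0^2+\theta)\,\varepsilon^{-\ell_2}.
\]
After $\tau''$ we use $|\cL D|\le CM$, which follows from $D=u_2-u_1$ and $|D|\le2d$. The martingale part of $D$ has variance at most $16\theta\,\EE\tau'$. Equation~(\ref{intM}) then gives
\[
\EE|D(\tau')|\le C\left[(D_0^2+\theta)^{1/2}\varepsilon^{-\ell_2/2}+\varepsilon^{\ell_1}\right].
\]
We may assume $D_0^2+\theta\le1$ and choose $\varepsilon=(D_0^2+\theta)^{1/(2\ell_2)}$. The right side is then at most $C(D_0^2+\theta)^{\ell_0}$, with $\ell_0=\min\{1/4,\ell_1/(2\ell_2)\}$.

If a vortex survives at $\tau_1$, it has $u=|D(\tau_1)|$. The bound (\ref{edge}) now proves the first claim.

For the second claim, let $K_0$ be the initial value of $K$. On the compact set $\{K\ge K_0/2\}$, both $\cL K$ and $\nabla K$ are bounded independently of $\gamma$. Hence $\tau_1$ exceeds a positive constant with probability tending to one, while $\tau_2-\tau_1\to0$.
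\end{proof}

\section{Summary and conclusions}
\label{V}

We have turned the contrast observed in Ref.~\cite{Gautam} into quantitative laws for the stochastic point-vortex equation. A thermal corotating pair expands until it reaches $L_c$, where it breaks its symmetry in a time of order $\gamma^{-1/3}$. The asymmetric branch then takes one vortex to the edge and the other to the center. The first lifetime is $\tau_*/\gamma$ to leading order. The second is longer by a factor that grows like $\ln(1/\gamma)$, and its fluctuations follow Eq.~(\ref{r2}). No initial asymmetry beyond the thermal one is needed. In a dipole the fast motion conserves the asymmetry, and the two lifetimes agree to leading order for any friction.

These theorems concern Eq.~(\ref{sde}), which we have not derived from the SGPE. Its precession law loses accuracy near the edge \cite{Yan}, so the constants in Theorem~\ref{T1} depend on the model. A real vortex is also lost at some small $u_1>0$, when the inner vortex on the branch is at radius approximately $cu_1$. We expect this cutoff to be unimportant while $cu_1\ll\gamma^{1/2}$, but we have not proved it.

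\end{document}
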